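\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Toric Eisenstein cocycles from the Steinberg relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the Steinberg relation, the formal properties of transfer maps, and linear algebra, we give a short proof of Xu's theorem that the pushforwards of $\{1-z_1,\ldots,1-z_n\}$ define an $(n-1)$-cocycle for $\GL_n(\Q)$ modulo the single element $\{-z_1,\ldots,-z_n\}$. The proof is integral and involves no algebraic cycles, residues or triangulations. It also shows that the formula determines the cohomology class. One further induction recovers Xu's realization map on spherical chains.
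\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F=\Q(z_1,\ldots,z_n)$ be the function field of the torus $\G_m^n$, and consider the two elements
\[
s=\{1-z_1,\ldots,1-z_n\},\qquad \omega=\{-z_1,\ldots,-z_n\}
\]
of its Milnor $K$-group $K=K_n^M(F)$. Pushing $s$ forward along isogenies produces a family of elements indexed by the bases of $\Q^n$. For $n=2$, Sharifi and Venkatesh \cite{SV} assembled the unimodular members of this family, modulo $\omega$, into a cocycle for $\GL_2(\Z)$, which specializes at roots of unity to one of the maps in Sharifi's conjectures. Xu \cite{X1} constructed an $(n-1)$-cocycle for $\GL_n(\Q)$ for every $n$, and applied it to those maps and to $p$-adic $L$-functions of totally real fields. In this article, we give an elementary construction of Xu's cocycle.

\subsection{Relation to existing work}

The proof in \cite{X1} has three stages. The first builds a complex of rational chains on the sphere and presents it by stellar subdivisions, using a theorem of Newman from combinatorial topology. The second verifies the subdivision relations in $K$, by passing to Bloch's cycle complex, exhibiting bounding cycles, and checking that they meet all faces properly. The third extracts a cocycle by successive lifting, with auxiliary choices for degenerate simplices. Our construction needs none of these stages. The later note \cite{X2} shows that the resulting map from chains to trace-fixed $K$-theory is an isomorphism, but quotes \cite{X1} for its existence.

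The ingredients we do use have precedents. Deducing a three-term modular symbol relation from the Steinberg relation is the basis of the constructions of Busuioc \cite{Bus} and Sharifi \cite{Sha}, and our identity \eqref{eq:steinberg} is an instance of the additivity for plane cones in \cite[\S5]{SV}. In higher rank, Charlton--Radchenko--Rudenko \cite[\S4]{CRR} use Bykovski\u{\i}'s three-term presentation \cite{Byk} to map the Steinberg module to a quotient of rational Milnor $K$-theory. The cocycle of Lim--Park rests on an $(n+1)$-term relation which Stevens derived inductively from the Steinberg relation \cite[\S2.1]{LP}. Both of these constructions discard more than $\omega$. Resolutions by tuples in general position are a standard device; see \cite{Sus} and, in the present context, \cite[\S2.2]{LP}.

Closest to our argument is a remark in \cite[\S2]{X2}, which observes, by appeal to barycentric refinement, that subdivisions along an edge suffice in the presentation of spherical chains. For Euclidean polyhedra, the corresponding theorem is due to Ludwig--Reitzner \cite{LR}. Our point is that the cocycle requires no presentation theorem at all: its defining relation follows from the three-term identity by a direct induction on the coordinates of one vector.

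\subsection{Structure of the paper}

Section \ref{section:prelim} recalls the transfer and proves two elementary statements, one in linear algebra and one in group cohomology. Section \ref{section:cocycle} contains the calculation in $K$-theory and completes the proof of the main theorem. Section \ref{section:chains}, on which that proof does not depend, treats spherical chains. We do not revisit the arithmetic applications in \cite{X1}.

\subsection{Summary of methods and results}

Write $G=\GL_n(\Q)$, and let $K^{(0)}\subset K$ be the trace-fixed subgroup, on which $G$ acts by pushforward (Section \ref{section:milnor}). The following is \cite[Theorem 1.1]{X1}, with uniqueness added.

\begin{thm}\label{thm:main}
Let $n\ge1$. The elements $s$ and $\omega$ lie in $K^{(0)}$, and $\Z\omega$ is $G$-stable. There is a unique class
\[
\Theta(n)\in H^{n-1}\bigl(\GL_n(\Q),K^{(0)}/\Z\omega\bigr)
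\]
represented by a homogeneous cocycle $\theta$ such that
\begin{equation}\label{eq:theta}
\theta(\gamma_1,\ldots,\gamma_n)=\begin{pmatrix}\ell_1&\cdots&\ell_n\end{pmatrix}_*\{1-z_1,\ldots,1-z_n\}
\end{equation}
whenever the first columns $\ell_i$ of the $\gamma_i$ form a basis of $\Q^n$.\footnote{Trace-fixed coefficients are needed for $G$ to act. They are implicit in the statement of \cite[Theorem 1.1]{X1}, and appear in \cite[\S3.1]{X1} as the module $(K/\Z\omega)^{(0)}$, which contains ours. Our proof of uniqueness applies to that module as well, so the two classes agree there.}
\end{thm}

The method exploits the size of $G$. Since $G$ is transitive on bases, and positive diagonal matrices fix $s$, every way of cutting a rational simplicial cone in two along an edge is equivalent to cutting the standard orthant at $e_1+e_2$. The matrices involved in that cut are unimodular, so their pushforwards are substitutions of variables, and additivity is a short calculation with the Steinberg relation. An induction then gives the cocycle relation for $n+1$ vectors in general position which lie in an open half-space. For the remaining configuration, a signed sum over the $2^n$ orthants shows that the error is $\pm\omega$.

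We also recover \cite[Theorem 3.1]{X1}. Let $\widetilde C(n)$ be the group of top-dimensional rational chains on $S^{n-1}$, generated by oriented simplices $\Delta(v_1,\ldots,v_n)$ (Section \ref{section:chains}).

\begin{thm}\label{thm:chains}
The rule $\Delta(v_1,\ldots,v_n)\mapsto\begin{pmatrix}v_1&\cdots&v_n\end{pmatrix}_*s$ defines a $G$-equivariant homomorphism $\widetilde C(n)\to K^{(0)}$, which sends the fundamental class to $\omega$.
\end{thm}

\section{Preliminaries}\label{section:prelim}

\subsection{Milnor $K$-theory and trace operators}\label{section:milnor}

The Milnor ring $K_*^M(k)$ of a field $k$ is the tensor algebra on $k^\times$ modulo the Steinberg relation $\{x,1-x\}=0$. This relation implies $\{x,-x\}=0$ and $\{x,y\}=-\{y,x\}$ \cite[\S7.1]{GS}.

A field embedding $\iota:k\to L$ of finite degree has a transfer $N:K_*^M(L)\to K_*^M(k)$, constructed by Bass--Tate and Kato. We use the following properties \cite[\S7.3]{GS}: transfers are compatible with composition; $N$ is induced by $\iota^{-1}$ if $\iota$ is an isomorphism; $N$ is the field norm on $K_1^M$; and the projection formula $N(\alpha\cdot\iota\beta)=N(\alpha)\cdot\beta$ holds.

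An integer matrix $M$ with $\det M\neq0$ defines an isogeny of $\G_m^n$, and hence an embedding $M^*:F\to F$, by $M^*z_i=\prod_jz_j^{M_{ij}}$. Its transfer is the pushforward $M_*:K\to K$. Thus $(MM')_*=M_*M'_*$, and $M_*$ is the substitution $(M^{-1})^*$ when $M\in\GL_n(\Z)$.

Let $K^{(0)}$ be the subgroup fixed by $(aI)_*$ for all positive integers $a$. It is stable under every $M_*$, because scalar matrices are central. For $g\in G$, choose a positive integer $a$ such that $ag$ is integral. The operator $g_*:=(ag)_*$ on $K^{(0)}$ is independent of $a$, and this defines a left action of $G$.

\subsection{Conical symbols}

Let $V$ be a $\Q$-vector space of dimension $n\geq1$, and let $A$ be an abelian group.

\begin{defn}
A function $\phi:V^n\to A$ is a \emph{conical symbol} if it has the following properties.
\begin{enumerate}
\item[(S1)] It vanishes on linearly dependent tuples, and changes sign when two entries are interchanged.
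\item[(S2)] It is unchanged when an entry is multiplied by a positive rational number.
\item[(S3)] If $n\geq2$, then $\phi(v_1,v_2,\ldots)=\phi(v_1+v_2,v_2,\ldots)+\phi(v_1,v_1+v_2,\ldots)$, where the dots stand for $v_3,\ldots,v_n$.
\end{enumerate}
\end{defn}

For $v=(v_1,\ldots,v_n)$ and $w\in V$, let $v^{i\to w}$ be the tuple obtained by replacing $v_i$ with $w$. For $\epsilon\in\{\pm1\}^n$, write $\epsilon v=(\epsilon_1v_1,\ldots,\epsilon_nv_n)$ and $\sgn(\epsilon)=\epsilon_1\cdots\epsilon_n$. We set
\[
D(w,v)=\phi(v)-\sum_{i=1}^n\phi(v^{i\to w}),\qquad
\Omega(v)=\sum_{\epsilon\in\{\pm1\}^n}\sgn(\epsilon)\,\phi(\epsilon v).
\]
By (S1), the function $D$ is the coboundary of $\phi$:
\begin{equation}\label{eq:coboundary}
D(v_0,v)=\sum_{i=0}^n(-1)^i\phi(v_0,\ldots,\widehat{v_i},\ldots,v_n).
\end{equation}

\begin{prop}\label{prop:exchange}
Let $\phi$ be a conical symbol, $v$ a basis of $V$, and $w=\sum_ia_iv_i$.
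\begin{enumerate}
\item If some $a_i$ is positive, then $D(w,v)=0$.
\item If every $a_i$ is negative, then $D(w,v)=\Omega(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we induct on the number $r$ of nonzero $a_i$, noting that $\phi(v^{i\to w})=0$ when $a_i=0$. By (S1) and (S2), we may permute and rescale the basis so that $a_1=1$ and, if $r\geq2$, so that $a_2=\pm1$. If $r=1$, then $w=v_1$ and the claim is clear.

Suppose $r\geq2$, and put $u=v_1+a_2v_2$. For any choice of the last $n-2$ entries, we have
\begin{equation}\label{eq:cut}
\phi(u,v_2,\ldots)+\phi(v_1,u,\ldots)=\phi(v_1,v_2,\ldots).
\end{equation}
Indeed, for $a_2=1$ this is (S3). For $a_2=-1$, (S3) gives $\phi(u,v_2,\ldots)=\phi(v_1,v_2,\ldots)+\phi(u,v_1,\ldots)$, which is \eqref{eq:cut} by (S1).

In each of the bases $(u,v_2,v_3,\ldots,v_n)$ and $(v_1,u,v_3,\ldots,v_n)$, the vector $w=u+\sum_{i\geq3}a_iv_i$ has $r-1$ nonzero coordinates, one of which is $1$. By induction,
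\begin{align*}
\phi(u,v_2,v_3,\ldots,v_n)&=\phi(v^{1\to w})+\sum_{i\geq3}\phi\bigl((u,v_2,v_3,\ldots,v_n)^{i\to w}\bigr),\\
\phi(v_1,u,v_3,\ldots,v_n)&=\phi(v^{2\to w})+\sum_{i\geq3}\phi\bigl((v_1,u,v_3,\ldots,v_n)^{i\to w}\bigr).
\end{align*}
Add these equations, and apply \eqref{eq:cut} on the left and for each $i\geq3$ on the right. The result is $\phi(v)=\sum_i\phi(v^{i\to w})$.

For (2), we evaluate $\sum_\epsilon\sgn(\epsilon)D(w,\epsilon v)$ in two ways. By (1), only $\epsilon=(1,\ldots,1)$ contributes, so the sum is $D(w,v)$. On the other hand, $\phi((\epsilon v)^{i\to w})$ does not depend on $\epsilon_i$, so these terms cancel in pairs and the sum is $\Omega(v)$.
\end{proof}

\subsection{Cohomology classes from generic tuples}

Call a tuple of elements of $G$ \emph{generic} if any $n$ or fewer of its entries have linearly independent first columns. The generic tuples are stable under left translation and under deleting an entry. For a $G$-module $A$, a \emph{generic $k$-cocycle} is an equivariant $A$-valued function on generic $(k+1)$-tuples whose homogeneous coboundary vanishes on generic $(k+2)$-tuples.

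\begin{lem}\label{lem:generic}
Every generic $k$-cocycle $f$ extends to a homogeneous cocycle $G^{k+1}\to A$, and all such extensions have the same class in $H^k(G,A)$.
\end{lem}

\begin{proof}
Let $B_\bullet=\Z[G^{\bullet+1}]$ be the standard free resolution of $\Z$. The generic tuples span a subcomplex $B'_\bullet$ of free $\Z[G]$-modules, which is also a resolution of $\Z$. Indeed, given a cycle $c$ of the augmented complex $B'_\bullet\to\Z$, choose $\gamma\in G$ whose first column avoids the finitely many subspaces spanned by at most $n-1$ of the first columns occurring in $c$. Prefixing $\gamma$ to every tuple of $c$ gives a generic chain with boundary $c$.

Restriction from $\mathrm{Hom}_G(B_\bullet,A)$ to $\mathrm{Hom}_G(B'_\bullet,A)$ is therefore an isomorphism on cohomology. This gives the uniqueness. It also gives a cocycle $f_1$ whose restriction is $f+dh$, for some equivariant cochain $h$ on generic tuples (with $h=0$ if $k=0$). Extend $h$ by zero to all tuples. Then $f_1-dh$ is a cocycle extending $f$.
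\end{proof}

\begin{rem}
The lemma replaces the $\Delta$-extensions of \cite[\S2.3]{X1}, which are to assign chains equivariantly to degenerate tuples of rays. For $n\geq3$, those chains must in fact be allowed to depend on the matrices and not only on their first columns. The stabilizer of $e_1$ has no finite orbit on the planes in $\Q^n$, so it fixes no spherical $1$-chain joining $e_1$ to $-e_1$.
\end{rem}

\section{Construction of the motivic cocycle}

\subsection{The toric symbol}\label{section:cocycle}

Let $M=\diag(a,1,\ldots,1)$ with $a$ a positive integer. Then $M^*F=\Q(z_1^a,z_2,\ldots,z_n)$, and the norm of $1-z_1$ to this subfield is $1-z_1^a=M^*(1-z_1)$. The projection formula gives $M_*s=s$, and the same holds in the other coordinates. Hence $s$ lies in $K^{(0)}$ and is fixed by every diagonal matrix in $G$ with positive entries.

We may therefore define $\phi:(\Q^n)^n\to K^{(0)}$ by
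\[
\phi(v_1,\ldots,v_n)=\begin{pmatrix}v_1&\cdots&v_n\end{pmatrix}_*s
\]
on bases, and by zero on dependent tuples. It satisfies $\phi(gv)=g_*\phi(v)$ for all $g\in G$.

\begin{prop}\label{prop:toric}
The function $\phi$ is a conical symbol. Moreover $\omega\in K^{(0)}$, and if $v$ is the tuple of columns of $g\in G$, then
\[
\Omega(v)=g_*\omega=\sgn(\det g)\,\omega.
\]
\end{prop}

\begin{proof}
For a dependent tuple, all the terms in (S1)--(S3) vanish. By equivariance, it thus suffices to check these properties at the standard basis $e=(e_1,\ldots,e_n)$. Interchanging two of the $e_i$ interchanges two entries of $s$, which gives (S1), and (S2) was shown above.

Let $U$ be the matrix with columns $e_1+e_2,e_2,\ldots,e_n$; its transpose has columns $e_1,e_1+e_2,e_3,\ldots,e_n$. These matrices act by the substitutions $z_2\mapsto z_2/z_1$ and $z_1\mapsto z_1/z_2$ respectively. So (S3) is the product of $\{1-z_3,\ldots,1-z_n\}$ with the identity
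\begin{equation}\label{eq:steinberg}
\{1-z_1,1-z_2\}=\{1-z_1,1-z_2/z_1\}+\{1-z_1/z_2,1-z_2\}.
\end{equation}
To prove this, put $x=1-z_1$ and $y=1-z_2$. Since $\{x,z_1\}=\{z_2,y\}=0$, the right side is $\{x,y-x\}+\{x-y,y\}$. This equals $\{x,y\}$, because
\[
0=\Bigl\{\frac xy,1-\frac xy\Bigr\}
=\Bigl\{x,\frac{y-x}{y}\Bigr\}-\Bigl\{y,\frac{x-y}{-y}\Bigr\}
=\{x,y-x\}-\{x,y\}+\{x-y,y\}.
\]

Next, multilinearity gives
\begin{equation}\label{eq:orthants}
\Omega(e)=\sum_\epsilon\sgn(\epsilon)\{1-z_1^{\epsilon_1},\ldots,1-z_n^{\epsilon_n}\}
=\Bigl\{\frac{1-z_1}{1-z_1^{-1}},\ldots,\frac{1-z_n}{1-z_n^{-1}}\Bigr\}=\omega.
\end{equation}
Hence $\omega\in K^{(0)}$ and $\Omega(ge)=g_*\omega$. It remains to check that $g_*\omega=\sgn(\det g)\,\omega$ on generators of $G$, for which we take the permutation matrices, the diagonal matrices and, if $n\geq2$, the matrix $U$. For the first two kinds, $\Omega(ge)=\sgn(\det g)\,\Omega(e)$ follows from (S1) and (S2) on reindexing the sum over $\epsilon$. Finally, $U_*\omega=\{-z_1,-z_2/z_1,-z_3,\ldots,-z_n\}=\omega$, since $\{-z_1,z_1\}=0$.
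\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that $s,\omega\in K^{(0)}$ and that $\Z\omega$ is $G$-stable. Formula \eqref{eq:theta} defines the equivariant function $\phi(\ell_1,\ldots,\ell_n)$ on generic $n$-tuples. If $(\gamma_0,\ldots,\gamma_n)$ is generic, then all coordinates of $\ell_0$ in the basis $(\ell_1,\ldots,\ell_n)$ are nonzero. By \eqref{eq:coboundary} and Propositions \ref{prop:exchange} and \ref{prop:toric},
\[
\sum_{i=0}^n(-1)^i\phi(\ell_0,\ldots,\widehat{\ell_i},\ldots,\ell_n)=
\begin{cases}
\sgn\det(\ell_1,\ldots,\ell_n)\,\omega&\text{if they are all negative,}\\
0&\text{otherwise.}
\end{cases}
\]
Thus \eqref{eq:theta} is a generic $(n-1)$-cocycle with values in $K^{(0)}/\Z\omega$, and Lemma \ref{lem:generic} completes the proof.
\end{proof}

\subsection{Realization of spherical chains}\label{section:chains}

For a finite-dimensional $\Q$-vector space $V$, let $S(V)$ be the sphere of rays in $V\otimes\R$. Independent vectors $v_1,\ldots,v_k\in V$ span an oriented $(k-1)$-simplex $\Delta(v_1,\ldots,v_k)$ in $S(V)$. A \emph{rational chain} is an integer combination of such simplices, taken up to subdivision and with reversal of orientation acting by $-1$. Thus a $(k-1)$-chain is zero exactly when, for every $k$-dimensional subspace $W\subset V$, its simplices spanning $W$ cover almost every point of $S(W)$ with total signed multiplicity zero. Chains have the usual simplicial boundary.

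When $k=\dim V$, the function $\Delta$, extended by zero to dependent tuples, is itself a conical symbol: (S3) says that the ray through $v_1+v_2$ cuts a simplex in two. We show that it is the universal one. This is the presentation of top-dimensional chains indicated in the remark of \cite{X2} cited in the introduction.

\begin{prop}\label{prop:universal}
Let $\phi$ be any conical symbol on $V$. If a finite sum $\sum_vc_v\Delta(v)$ over bases of $V$, with $c_v\in\Z$, is zero, then $\sum_vc_v\phi(v)=0$.
\end{prop}

\begin{proof}
We induct on $n=\dim V$. The case $n=1$ is (S2), so let $n\geq2$, and fix a nonzero linear form $\lambda$ on $V$.

If $\lambda$ takes both signs on a basis $v$, permute and rescale it so that $\lambda(v_1)=1$ and $\lambda(v_2)=-1$, and apply (S3) to both $\Delta$ and $\phi$. Each of the two new bases has fewer vectors outside $\ker\lambda$. After finitely many such steps, every simplex lies in one of the hemispheres $\lambda\geq0$ and $\lambda\leq0$. The two corresponding parts of the chain vanish separately, so by symmetry we may assume that all the simplices lie in $\lambda\geq0$.

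Choose $w\in V$ with $\lambda(w)>0$. Then $w$ has a positive coordinate in every basis that occurs, so Proposition \ref{prop:exchange}(1) gives
\begin{equation}\label{eq:cone}
\sum_vc_v\phi(v)=\sum_{v,i}(-1)^{i-1}c_v\,\phi(w,v_1,\ldots,\widehat{v_i},\ldots,v_n).
\end{equation}
The boundary $\sum_{v,i}(-1)^{i-1}c_v\Delta(v_1,\ldots,\widehat{v_i},\ldots,v_n)$ of our chain is zero, and hence so is its part spanning any given hyperplane $H$. The restriction of $\phi(w,-)$ to $H^{n-1}$ is a conical symbol on $H$. By induction, the terms of \eqref{eq:cone} belonging to each $H$ sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains}]
The map is well defined by Propositions \ref{prop:toric} and \ref{prop:universal}, and it is equivariant because $g\Delta(v)=\Delta(gv)$. The fundamental class is the sum $\sum_\epsilon\sgn(\epsilon)\Delta(\epsilon e)$ of the positively oriented orthants, which maps to $\omega$ by \eqref{eq:orthants}.
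\end{proof}

\begin{thebibliography}{CRR}

\bibitem[Bus]{Bus} C. Busuioc, \emph{The Steinberg symbol and special values of $L$-functions}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5999--6015.

\bibitem[Byk]{Byk} V. A. Bykovski\u{\i}, \emph{Generating elements of the annihilating ideal for modular symbols}, Funktsional. Anal. i Prilozhen. \textbf{37} (2003), no. 4, 27--38.

\bibitem[CRR]{CRR} S. Charlton, D. Radchenko and D. Rudenko, \emph{Multiple polylogarithms and the Steinberg module}, arXiv:2505.02202.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, 2nd ed., Cambridge Stud. Adv. Math. 165, Cambridge University Press, 2017.

\bibitem[LP]{LP} S. H. Lim and J. Park, \emph{The Milnor $K$-theory and the Shintani cocycle}, arXiv:1909.03450.

\bibitem[LR]{LR} M. Ludwig and M. Reitzner, \emph{Elementary moves on triangulations}, Discrete Comput. Geom. \textbf{35} (2006), 527--536.

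\bibitem[Sha]{Sha} R. Sharifi, \emph{A reciprocity map and the two-variable $p$-adic $L$-function}, Ann. of Math. \textbf{173} (2011), 251--300.

\bibitem[SV]{SV} R. Sharifi and A. Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, Compos. Math. \textbf{160} (2024), 2407--2479.

\bibitem[Sus]{Sus} A. A. Suslin, \emph{Homology of $\GL_n$, characteristic classes and Milnor $K$-theory}, Lecture Notes in Math. 1046, Springer, 1984, 357--375.

\bibitem[X1]{X1} P. Xu, \emph{Symbols for toric Eisenstein cocycles and arithmetic applications}, arXiv:2402.00294.

\bibitem[X2]{X2} P. Xu, \emph{A note on polyhedral cones and toric polylogarithms}, arXiv:2607.01543.

\end{thebibliography}

\end{document}
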